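\documentclass{amsart}
\usepackage{amssymb,amsthm,amsmath}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newtheorem{questions}[thm]{Questions}

\newcommand{\RCA}{\mathsf{RCA}_0}
\newcommand{\WKL}{\mathsf{WKL}_0}
\newcommand{\ACA}{\mathsf{ACA}_0}
\newcommand{\RT}{\mathsf{RT}}
\newcommand{\RRT}{\mathsf{RRT}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\V}{\mathbb{V}}
\newcommand{\rs}{{\upharpoonright}}
\newcommand{\cat}{{}^\frown}
\newcommand{\nv}[1]{\lVert #1\rVert}
\newcommand{\pt}[1]{\langle #1\rangle}

\begin{document}

\title{Rainbow Ramsey Structures without Ramsey's Theorem}
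\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A countable structure is \emph{rainbow Ramsey} if, whenever the copies of a finite substructure are coloured so that each colour occurs boundedly often, it contains a copy of itself in which no colour is repeated. Dobrinen, Laflamme and Sauer deduced from Milliken's theorem that the Rado graph and the other random simple binary structures are rainbow Ramsey, and asked for the logical strength of this fact.

We show that their theorem, for all finite substructures at once and extended to the Henson graphs and all finitely constrained simple binary structures, does not imply Ramsey's theorem for pairs over $\WKL$. Neither does the finiteness of the big Ramsey degrees of these structures. Both results come from a preservation theorem, in every dimension, for a class of partition theorems containing those of Milliken and of Carlson and Simpson. We also show that the rainbow theorem for edges of the Rado graph is equivalent over $\RCA$ to the one for pairs of natural numbers, and that the corresponding equivalence fails for every graph on three vertices.
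\end{abstract}

\maketitle

\section{Introduction}

Rainbow theorems are usually derived from Ramsey theorems, and on the natural numbers this derivation is known to be wasteful. Call a colouring \emph{$k$-bounded} if no colour is used more than $k$ times. Let $\RRT^n_k$ state that every $k$-bounded colouring of $[\omega]^n$ is injective on $[H]^n$ for some infinite $H$, and let $\RT^2_2$ be Ramsey's theorem for pairs and two colours. Csima and Mileti \cite{CM} showed that $\RRT^2_2$ is strictly weaker than $\RT^2_2$ over $\RCA$. Wang \cite{W1} showed that all the statements $\RRT^n_k$ together do not imply $\ACA$, and Patey \cite{P1} that they do not imply $\RT^2_2$. See \cite{Si} for the systems $\RCA$, $\WKL$ and $\ACA$.

Dobrinen, Laflamme and Sauer \cite{DLS} brought rainbow theorems to homogeneous structures. Write $\binom{\mathrm R}{\mathrm C}$ for the set of induced copies of $\mathrm C$ in $\mathrm R$. A colouring of this set is \emph{$k$-delta}, for $k\geq1$, if no $k+1$ distinct copies of the form $X\cup\{x_0\},\dots,X\cup\{x_k\}$ have the same colour. Every $k$-bounded colouring is $k$-delta.

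\begin{defin}[\cite{DLS}]
A countable structure $\mathrm R$ is \emph{rainbow Ramsey} if for every finite $\mathrm C$, every $k$ and every $k$-bounded $\gamma:\binom{\mathrm R}{\mathrm C}\to\omega$ there is a \emph{rainbow copy}, that is, an $\mathrm R^*\in\binom{\mathrm R}{\mathrm R}$ with $\gamma$ injective on $\binom{\mathrm R^*}{\mathrm C}$. It is \emph{delta rainbow Ramsey} if the same holds for $k$-delta colourings.
\end{defin}

Theorem 5.2 of \cite{DLS} says that the random simple binary structures, among them the Rado graph and the random tournament, are delta rainbow Ramsey. It is deduced from a canonical partition theorem, Corollary 4.3 of that paper, which rests on Milliken's theorem \cite{M}. Questions 6.2 of \cite{DLS} ask whether the canonical partition theorem is the stronger of the two, and how the case of edges in the Rado graph compares with $\RT^2_2$ and $\RRT^2_k$. Dobrinen \cite[Problems 2, 3 and 11]{D1} repeated these questions and added the case of three vertices.

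The partition theorems behind such results have since been studied closely. Angl\`es d'Auriac, Cholak, Dzhafarov, Monin and Patey \cite{ACDMP} proved cone avoidance results for Milliken's theorem in small heights, using colourings which depend only on levels. Liu and Patey \cite{LP} showed that the Carlson--Simpson lemma \cite{CS} does not imply $\RT^2_2$ in dimension zero and does not imply $\ACA$ in dimension one. They also showed that in dimension zero one hyperimmunity can be preserved for an arbitrary colouring. The Henson graphs have finite big Ramsey degrees by Dobrinen \cite{D2}, as do all finitely constrained binary free amalgamation classes by Zucker \cite{Z}. For the Henson graphs the statements giving the exact degrees are provable in $\ACA$ \cite{CDT}, and imply it for substructures with at least two vertices \cite{CDM}.

We answer the questions above. The main result is that there is an $\omega$-model of $\WKL$ in which $\RT^2_2$ fails, although every finitely constrained simple structure is delta rainbow Ramsey and has finite big Ramsey degrees; see Theorem \ref{thm:main}. These structures include those of \cite{DLS} and all Henson graphs. In particular the rainbow theorem of \cite{DLS} does not imply the canonical partition theorem. For edges of the Rado graph the rainbow theorem is equivalent to $\RRT^2_2$; see Theorem \ref{thm:edges}. For no graph on three vertices does it follow from the rainbow theorem for triples; see Corollary \ref{cor:three}.

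The main result needs partition theorems in all dimensions, and in their usual form these imply $\ACA$. We show that one can make the colour of a variable word depend only on its levels, and take boundedly many values, while a given set and its complement both remain hyperimmune. This holds in every dimension and for colourings of arbitrary complexity; see Theorem \ref{thm:level}. The proof uses only the finite Hales--Jewett theorem \cite{HJ} and the hyperimmune-free basis theorem \cite{JS}.

Several ideas are borrowed. The induction alternating between computable and arbitrary colourings is Wang's \cite{W1}, and the use of two hyperimmunities is Patey's \cite{P1}. Section \ref{sec:zero} follows the pattern of the combinatorial forcing proofs of the Carlson--Simpson lemma. Our axioms for words are in the spirit of the trees with successor operation of \cite{B}, and the envelopes of Section \ref{sec:frames} adapt ideas from \cite{B,Z}.

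\section{Trees of words}

Let $(\cS,\sqsubseteq)$ be a rooted, finitely branching tree, whose elements we call \emph{words}. The \emph{length} $|u|$ of a word is its height, and $u\rs\ell$ is its initial segment of length $\ell$. Suppose that every word $u$ has a distinguished immediate successor $u^+$ and at least one other immediate successor. The \emph{variables} of $u$ are the positions $\ell<|u|$ with $u\rs(\ell+1)=(u\rs\ell)^+$, and $\nv u$ is their number. A word without variables is \emph{closed}.

Let $S(n,N)$ be the set of words of length $N$ with $n$ variables, and let $1_m$ be the only member of $S(m,m)$. An \emph{$m$-tail} is a word $t\sqsupseteq1_m$ with $\nv t=m$, and $T(m,N)$ is the set of $m$-tails of length $N$.

\begin{defin}
The tree $\cS$ is a \emph{word system} if it carries an associative product $S(m,N)\times S(n,m)\to S(n,N)$, with the words $1_m$ as identities, such that:
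\begin{enumerate}
\item[(S1)] $(uv)\rs\ell=(u\rs\ell)(v\rs i)$, where $i=\nv{u\rs\ell}$.
\item[(S2)] If $u\sqsubseteq u'$ and $\nv u=\nv{u'}$, then $u'=tu$ for some $|u|$-tail $t$.
\item[(S3)] For all $m,r$ there is $N$ such that for every $r$-colouring of $T(m,N)$ there is $w\in S(m+1,N)$ with $w\sqsupseteq1_m$ for which $\{we:e\in T(m,m+1)\}$ is monochromatic.
\end{enumerate}
We also require that the finite sets $S(n,N)$ and the operations be uniformly computable.
\end{defin}

The basic example is that of Carlson and Simpson. A word is a finite sequence of letters from a nonempty finite alphabet and of symbols $x_0,x_1,\dots$, whose first occurrences come in this order. Its variables are the positions of first occurrences, the product is substitution, and (S3) is the Hales--Jewett theorem. Milliken's strong subtrees of a regular tree form another example, which appears in Section \ref{sec:frames} as the action on tags.

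An \emph{infinite word} is a branch of $\cS$ with infinitely many variables; $1_\omega$ is the one in which every position is a variable. Every infinite subset of $\omega$ computes an infinite word having it as its set of variables. Let $u[i]$ be the longest initial segment of $u$ with $i$ variables. We extend the product by putting $uv=u[|v|]\,v$ for finite $v$ with $|v|\leq\nv u$, and $UV=\bigcup_\ell U(V\rs\ell)$ for infinite $U,V$. The finite words $uv$ are the \emph{subwords} of $u$. By (S1) the extended product is associative, $v\sqsubseteq v'$ implies $uv\sqsubseteq uv'$, and if $p_0<p_1<\cdots$ are the variables of $u$, then those of $uv$ are the $p_i$ for which $i$ is a variable of $v$. The set of \emph{points} of $u$ is
\[
\pt u=\{ua: a\text{ closed},\ |a|<\nv u\}.
\]
Note that $\pt{uv}=u\pt v\subseteq\pt u$.

For finite $a$ with $|a|\leq\nv u$, let $u*a$ be the product of $u$ with the word of length $\nv u$ obtained by appending variables to $a$. Then $(uv)*a=u(v*a)$ and $(u*v)*a=u*(v*a)$.

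The words extending $1_m$ form a word system $\cS^m$, once the first $m$ positions are disregarded. Its closed words are the $m$-tails. We continue to measure $|u|$ and $\nv u$ in $\cS$, and call the variables at positions $\geq m$ \emph{new}. Subwords and points of words of $\cS^m$ are understood in $\cS^m$.

\begin{lem}\label{lem:factor}
Every finite word $u$ with $|u|\geq m$ equals $t*(u\rs m)$ for some $t\in\cS^m$, whose new variables are the variables of $u$ at positions $\geq m$.
\end{lem}

\begin{proof}
If $|u|=m$, take $t=1_m$. If $t$ works for $u$, then $t^+$ works for $u^+$. Any other immediate successor of $u$ is $eu$ for a tail $e$, by (S2), and $et$ works for it.
\end{proof}

In particular, let $E\in\cS^m$, let $|F|=m$, and let $b$ be closed with $\nv F\leq|b|\leq\nv{E*F}$. Applying the lemma to $(1_\omega*F)b$ gives
\begin{equation}\label{eq:ends}
(E*F)b=(Et)Fa,\quad\text{where }a=b\rs\nv F\text{ and }t\in T(m,m+|b|-\nv F).
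\end{equation}

The \emph{levels} of a finite word are its variables together with its length. A colouring $\chi$ of the words with $n$ variables is \emph{level-homogeneous} if words with the same levels have the same colour. We write $\chi W$ for the colouring $u\mapsto\chi(Wu)$. If $\chi$ is level-homogeneous, so is $\chi W$. Colourings of words always have finite range.

\section{Safe oracles}

Fix $P:\omega\to2$ such that $P^{-1}(0)$ and $P^{-1}(1)$ are both hyperimmune. For $j<2$ let $f_j(x)$ be the least $y\geq x$ with $P(y)\neq j$.

\begin{defin}
An oracle $Z$ is \emph{safe} if for each $j<2$ and each total $Z$-computable function $g$ there is $x$ with $g(x)<f_j(x)$. That is, both sets remain hyperimmune relative to $Z$.
\end{defin}

By the hyperimmune-free basis theorem \cite{JS}, every infinite $Z$-computable subtree of a computably bounded tree has a branch $Y$ such that every $Z\oplus Y$-computable function is bounded by a $Z$-computable one. If $Z$ is safe, then so is $Z\oplus Y$. From now on $Z$ denotes a safe oracle.

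\begin{defin}
A set $\cT$ of finite words, closed under extension, is a \emph{$j$-target} over $Z$ if there are uniformly $Z$-computable sets $\cB(x,y)$, increasing in $y$, such that:
\begin{enumerate}
\item[(T1)] $\cB(x,f_j(x))\subseteq\cT$ for all $x$.
\item[(T2)] For every $x$, every infinite word $Y$ with $Z\oplus Y$ safe has a subword in $\bigcup_y\cB(x,y)$.
\end{enumerate}
A \emph{target} is a $0$-target or a $1$-target.
\end{defin}

A $j$-target remains one over any larger safe oracle. If $\cT,\cT_1,\dots,\cT_r$ are $j$-targets, then so are:
\begin{itemize}
\item $\{E:YE\in\cT\}$, for an infinite word $Y\leq_TZ$;
\item $\{E\in\cS^{|a|}:E*a\in\cT\}$, in the system $\cS^{|a|}$, for a closed word $a$;
\item the set of words having a subword in each $\cT_i$.
\end{itemize}
In each case apply the same operation to the sets $\cB(x,y)$. In the second, use that every subword of $Y*a$ is of the form $(Yv)*a$, by Lemma \ref{lem:factor}.

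Given a $j$-target, let $\cB_x$ be the set of $E$ such that $Ev\in\cB(x,|E|)$ for some $v$ with $|v|<\nv E$. These sets are uniformly $Z$-computable and closed under extension, and every infinite word $Y$ with $Z\oplus Y$ safe has an initial segment in each of them. Moreover:
\begin{itemize}
\item[$(\dagger)$] If $x\mapsto N(x)$ is $Z$-computable, then for some $x$ every $E\in\cB_x$ of length $N(x)$ has a subword of the same length in $\cT$.
\end{itemize}
Indeed, take $x$ with $N(x)<f_j(x)$, and extend the witness $v$ to length $\nv E$.

The next lemma is a version of the Graham--Rothschild tree argument of \cite{LP}.

\begin{lem}\label{lem:blocks}
Let $\cT$ be a target of $\cS^m$ and let $n,r\in\omega$. There is $N\geq m$ such that for every $h:S(n,N)\to r$ some $E\in\cT$ of length $N$ has the following property: $h(Eu)=h(Eu')$ whenever $u,u'\in S(n,\nv E)$ have a common initial segment of length at least $m$ containing all their variables.
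\end{lem}

\begin{proof}
Let $N_0=m$, and let $N_{i+1}$ be the least number given by (S3) for $N_i$ and $r^{|S(n,N_i)|}$ colours. This sequence is computable. A \emph{$k$-block word} is a word of $\cS^m$ of length $N_k$ with exactly one variable in each interval $[N_i,N_{i+1})$, $i<k$.

We show by induction on $k$ that for every $h:S(n,N_k)\to r$ some $k$-block word has the property. For $k=0$ take $1_m$. Given $h$ on $S(n,N_{k+1})$, colour $t\in T(N_k,N_{k+1})$ by the function $a\mapsto h(ta)$ on $S(n,N_k)$, and take $w$ from (S3). Then $h'(a)=h(wea)$ does not depend on $e\in T(N_k,N_k+1)$. Take $E'$ for $h'$ and put $E=w(E')^+$. If $u\neq u'$ are as in the statement, their last position is not a variable. By (S2), $(E')^+u=eE'(u\rs(m+k))$ for some $e$. So $h(Eu)=h'(E'(u\rs(m+k)))$, and likewise for $u'$. The induction hypothesis applies.

For each $x$ there is $k$ such that all $k$-block words lie in $\cB_x$. Otherwise the basis theorem would give an infinite word $Y$, with $Z\oplus Y$ safe, having no initial segment in $\cB_x$. Such a $k$ can be found $Z$-computably from $x$. Since the property passes to subwords of the same length, $(\dagger)$ finishes the proof.
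\end{proof}

Let $\mathrm C(n,c)$ be the following statement: in every word system, for every safe $Z$ and every \emph{$Z$-computable} colouring $\chi$ of the words with $n$ variables, there is an infinite word $W$, with $Z\oplus W$ safe, such that $\chi W$ is level-homogeneous and takes at most $c$ values.

\begin{lem}\label{lem:finite}
Assume $\mathrm C(i,c_i)$ for all $i\leq n$. For every target $\cT$ and every $r$ there is $N$ such that for every $r$-colouring $h$ of the words of length at most $N$ some $E\in\cT$ of length $N$ has the following property. For each $i\leq n$, the colouring $v\mapsto h(Ev)$ of the words with $i$ variables and length at most $\nv E$ is level-homogeneous, and takes at most $c_i$ values on those of length less than $\nv E$.
\end{lem}

\begin{proof}
The property is decidable and passes to subwords of the same length. So by $(\dagger)$ it suffices to prove the lemma with $\cB_x$ in place of $\cT$.

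Suppose there is a counterexample for every $N$. A counterexample $h'$ for $N'>N$ yields one for $N$ which agrees with it below length $N$: fix $t\in T(N,N')$ and give each word $u$ of length $N$ the colour $h'(tu)$. For if $E$ had the property for this colouring, $tE$ would have it for $h'$.

Hence the basis theorem gives an $r$-colouring $h$ of all words, with $Z\oplus h$ safe, whose restriction to lengths below $N$ extends to a counterexample for $N$, for every $N$. Let $g(u)$ be the colour of $u$ in the first such extension for $N=|u|$. Then $g\leq_TZ\oplus h$. Apply the statements $\mathrm C(i,c_i)$ successively to the pair $(h,g)$, obtaining $Y$ with $Z\oplus Y$ safe. Some $E=Y[q]$ lies in $\cB_x$, and it has the property for the chosen counterexample for $N=|E|$. This is a contradiction.
\end{proof}

A \emph{condition} is a triple $p=(F,X,Z)$, where $F$ is a finite word, $X$ is an infinite word, and $Z\geq_TX$ is safe. Its \emph{stem} is $XF$. A condition $(F',X',Z')$ \emph{extends} $p$ if $F'\sqsupseteq F$, $Z'\geq_TZ$ and $X'=XY$ for some $Z'$-computable $Y\sqsupseteq1_{|F|}$. Its stem then extends that of $p$. If $F'=F$ we call it a \emph{shrinking} of $p$. An extension of $p$ \emph{meets} a target $\cT$ of $\cS^{|F|}$ if its stem extends $X(E*F)$ for some $E\in\cT$.

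We abbreviate $(1_m,X,Z)$ to $(m,X,Z)$. For such a condition $p$ and for $E\in\cS^m$, put $p*E=(\nv E,X*E,Z)$. This is an extension of $p$ with stem $XE$.

\begin{lem}\label{lem:fusion}
Let $\cP$ be a set of conditions closed under shrinking. Suppose that for every $(F,X,Z)\in\cP$, every target of $\cS^{|F|}$ over $Z$ is met by an extension in $\cP$. Then every $(F_0,X_0,Z_0)\in\cP$ begins a sequence of successive extensions in $\cP$ whose stems converge to an infinite word $G$ with $Z_0\oplus G$ safe. Arbitrary further extensions in $\cP$ may be inserted between the steps of the construction.
\end{lem}

\begin{proof}
The words with a new variable form a target, so we can make the number of variables tend to infinity. It remains to treat a Turing functional $\Phi$ and a $j<2$ at a condition $(F,X,Z)$. Let $\cB(x,y)$ be the set of $E\in\cS^{|F|}$ such that $\Phi^{Z_0\oplus X(E*F)}(x)$ halts within $y$ steps with a value below $y$.

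If (T2) holds, meet the target $\bigcup_x\cB(x,f_j(x))$. Then $\Phi^{Z_0\oplus G}(x)<f_j(x)$ for some $x$. If (T2) fails for $x$ and $Y$, shrink to $(F,XY,Z\oplus Y)$. By Lemma \ref{lem:factor} every later stem has the form $X((Yv)*F)$, so $\Phi^{Z_0\oplus G}(x)$ diverges.
\end{proof}

\section{Words without variables}\label{sec:zero}

In this section we reduce a colouring of the closed words to one colour if it is computable, and to two colours in general. Two are needed, as the colouring $u\mapsto P(|u|)$ shows.

A set of closed words is \emph{$j$-null} over $Z$ if it is a finite union of sets $A$, for each of which some $j$-target over $Z$ has no member $E$ with $\pt E\subseteq A$. Let $Q_j$ be the set of closed words $u$ with $P(|u|)=j$, and write $Y^{-1}A=\{u:Yu\in A\}$.

\begin{lem}\label{lem:null}
\begin{enumerate}
\item If $A$ is $j$-null over $Z$, then so is $Y^{-1}A$ for $Y\leq_TZ$, and so is $\{t:ta\in A\}$, in $\cS^{|a|}$, for closed $a$.
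\item The set $Q_{1-j}$ is $j$-null.
\item If $\mathrm C(0,1)$ holds, the set of all closed words is not $j$-null.
\end{enumerate}
\end{lem}

\begin{proof}
Part (1) follows from the first two operations on targets, since $\pt{YE}=Y\pt E$ and, by \eqref{eq:ends}, $\pt{E*a}\subseteq\{ta:t\in\pt E\}$. For (2), let $\cB(x,y)$ consist of the words with a variable in $[x,y)$. Every member of $\cB(x,f_j(x))$ has a point in $Q_j$.

For (3), suppose that sets $A_i$, with $j$-targets $\cT_i$, form a finite cover. By Lemma \ref{lem:finite}, some word $E$ has a subword in each $\cT_i$ and has all its points in a single $A_i$. The subword in that $\cT_i$ gives a contradiction.
\end{proof}

The next three lemmas are to be read twice. In the \emph{computable reading}, all sets of closed words are computable in the current oracle and \emph{null} means empty. This reading yields $\mathrm C(0,1)$. In the \emph{general reading}, which may therefore use Lemma \ref{lem:null}(3), sets are arbitrary, $j<2$ is fixed, and \emph{null} means $j$-null.

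To \emph{pass to} an infinite word $Y$ is to replace $Z$ by a safe $Z'\geq_TZ\oplus Y$ and all sets and colourings by their pullbacks under $u\mapsto Yu$. A set is \emph{large} over $Z$ if it cannot be made null in this way. Both null sets and large sets remain so on passing to an infinite word.

\begin{lem}\label{lem:large}
\begin{enumerate}
\item If $A_1\cup\dots\cup A_r$ has null complement, then after passing to some infinite word one of the $A_i$ is large.
\item If $B$ is large, then after passing to some infinite word there is $q$ such that the set $D$ of $q$-tails $t$ with $ta\notin B$ for all $a\in S(0,q)$ is null in $\cS^q$.
\end{enumerate}
\end{lem}

\begin{proof}
If (1) failed we could make the $A_i$ null one after another, and the set of all closed words would be null.

Suppose (2) fails. In the computable reading we build a $Z$-computable infinite word with no point in $B$. Start with $E=1_0$. Given $E$, search for an $|E|$-tail $t$ with $ta\notin B$ for all $a\in S(0,|E|)$, and replace $E$ by $(tE)^+$. The limit contradicts the largeness of $B$.

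In the general reading, let $\cP$ consist of the conditions $p=(m,X,Z')$ with $Z'\geq_TZ$ whose stem has no point in $B\cap Q_j$. It is closed under shrinking. For $p\in\cP$ consider the set of $m$-tails $t$ such that $X(ta)\notin B\cap Q_j$ for all $a\in S(0,m)$. It is not $j$-null, because (2) fails. Its complement is $(1-j)$-null by Lemma \ref{lem:null}, so it is not $(1-j)$-null either. Hence every target has a member $E$ with all its points in this set, and then $p*E\in\cP$. Lemma \ref{lem:fusion} gives $G$, with $Z\oplus G$ safe, such that $G^{-1}B\subseteq G^{-1}Q_{1-j}$. The latter set is $j$-null, again a contradiction.
\end{proof}

For a set $A$ of closed words and a condition $p=(F,X,Z)$, let $A_p$ be the set of $|F|$-tails $t$ such that $X(tFa)\in A$ for all $a\in S(0,\nv F)$. Let $\cL(A)$ be the set of conditions $p$ for which $A_p$ is large in $\cS^{|F|}$ over $Z$.

\begin{lem}\label{lem:L}
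The set $\cL(A)$ satisfies the hypotheses of Lemma \ref{lem:fusion}.
\end{lem}

\begin{proof}
Shrinking by $Y$ replaces $A_p$ by $Y^{-1}A_p$, so $\cL(A)$ is closed under shrinking. Let $p=(F,X,Z)\in\cL(A)$, let $m=|F|$, and let $\cT$ be a target of $\cS^m$. After shrinking $p$ and pulling back $\cT$, Lemma \ref{lem:large}(2) gives $q\geq m$ such that the set $D$ of $q$-tails $t$ with $ta\notin A_p$ for all $a\in T(m,q)$ is null. The words of $\cS^q$ which have, for each $a\in T(m,q)$, a subword $E$ with $E*a\in\cT$ form a target. Take $N$ from Lemma \ref{lem:blocks} for this target, for $n=q$ and for $|T(m,q)|$ colours.

All $N$-tails $s$ outside a null set satisfy $st\notin D$ for every $t\in T(q,N)$. For such an $s$, colour $t$ by some $a$ with $sta\in A_p$. Lemma \ref{lem:blocks}, followed by passage to a subword of the same length, gives $a$ and $E\in\cS^q$ of length $N$ such that
\[
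E*a\in\cT\quad\text{and}\quad s(Et)a\in A_p\ \text{ for all }t\in T(q,\nv E).
\]
Put $p'=(E*(aF),X,Z)$. This extension of $p$ meets $\cT$, and $s\in A_{p'}$ by \eqref{eq:ends}.

There are finitely many such $p'$, and the union of the sets $A_{p'}$ has null complement in $\cS^N$. By Lemma \ref{lem:large}(1), one of these $p'$ has a shrinking in $\cL(A)$.
\end{proof}

Lemma \ref{lem:L} says nothing about the points added to the stem. To control them we run a second fusion inside a single step.

\begin{lem}\label{lem:inside}
Let $p=(F,X,Z)\in\cL(A)$ and $m=|F|$. There is an infinite word $G$ of $\cS^m$, with $Z\oplus G$ safe, with the following property. If $E$ is a subword of $G$ and $\pt E\subseteq A_p$, then $p$ has an extension in $\cL(A)$ whose stem $U$ extends $X(E*F)$ and satisfies $Ub\in A$ for all closed $b$ with $\nv F\leq|b|<\nv U$.
\end{lem}

\begin{proof}
Put $B=A_p$. Apply Lemmas \ref{lem:fusion} and \ref{lem:L} in $\cS^m$ to $\cL(B)$, starting from $(1_m,1_\omega,Z)$. We obtain conditions $p_i=(F_i,X_i,Z_i)$ whose stems converge to $G$.

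Let $E=Gv$. Choose $i$ with $\nv{F_i}>|v|$, and extend $v$ without further variables to a word $v'$ of length $\nv{F_i}$. Then $X_iF_iv'$ extends $E$ without further variables. Put $p'=((F_iv')*F,XX_i,Z_i)$. By \eqref{eq:ends}, $A_{p'}\supseteq B_{p_i}$, so $p'\in\cL(A)$. The stem of $p'$ extends $X(E*F)$ without further variables. By \eqref{eq:ends} again, each of the points $Ub$ in question is $X(tFa)$ with $t\in\pt E$, and so lies in $A$.
\end{proof}

\begin{prop}\label{prop:zero}
For every colouring $\chi$ of the closed words there is $W$, with $Z\oplus W$ safe, such that $\chi W$ takes at most two values. If $\chi\leq_TZ$, one value suffices.
\end{prop}

\begin{proof}
Let $\chi\leq_TZ$ and use the computable reading. We may assume that some colour class $A$ is large, so that $(0,1_\omega,Z)\in\cL(A)$. In Lemma \ref{lem:inside} there is $u$ with $Gu\in A_p$, by largeness, and we may take $E=Gu^+$. Insert such an extension between any two steps of Lemma \ref{lem:fusion} for $\cL(A)$. This gives $X$, with $Z\oplus X$ safe, such that
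\[
H=\{\ell:Xb\in A\text{ for all }b\in S(0,\ell)\}
\]
is infinite. As $H\leq_TZ\oplus X$, we can take $W=XV$, where $V\leq_TH$ has $H$ as its set of variables. Thus $\mathrm C(0,1)$ holds.

Now use the general reading for $j$. We claim that if $A$ is large and its complement is $(1-j)$-null, then $\pt W\subseteq A$ for some $W$ with $Z\oplus W$ safe. Let $\cP$ consist of the $p\in\cL(A)$ whose oracle computes $Z$ and whose stem has all its points in $A$. It is closed under shrinking. Given $p\in\cP$ and a target $\cT$, take $G$ from Lemma \ref{lem:inside} and pass to it. The set $G^{-1}A_p$ is not $j$-null, by largeness. It is not $(1-j)$-null, since its complement is. So some subword $E\in\cT$ of $G$ has $\pt E\subseteq A_p$, and Lemma \ref{lem:inside} gives an extension in $\cP$ meeting $\cT$. Lemma \ref{lem:fusion} proves the claim.

Let $\chi$ be arbitrary. Pass to an infinite word so that some colour class $A_0$ is large for $j=0$. Apply the claim to $A_0\cup Q_1$ and pass to the resulting word. The complement of $A_0$ is now $0$-null. Pass to a further word so that some colour class $A_1$ is large for $j=1$, and apply the claim to $A_0\cup A_1$.
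\end{proof}

\section{Level-homogeneous colourings}

Let $\mathrm B(n,d)$ be the following statement: in every word system, for every safe $Z$ and \emph{every} colouring $\chi$ of the words with $n$ variables, there is $W$, with $Z\oplus W$ safe, such that $\chi W$ takes at most $d$ values. We have proved $\mathrm C(0,1)$ and $\mathrm B(0,2)$.

Throughout this section $\chi$ is an $r$-colouring of the words with $n$ variables. Given $X$ and $m$, the \emph{profile over $m$} of a word $t\in\cS^m$ with $i\leq n$ new variables is the function $a\mapsto\chi(X(t*a))$ on $S(n-i,m)$.

\begin{lem}\label{lem:exact}
Assume $\mathrm C(i,c_i)$ and $\mathrm B(i,d_i)$ for all $i\leq n$. Then $\chi W$ is level-homogeneous for some $W$ with $Z\oplus W$ safe.
\end{lem}

\begin{proof}
Let $\cP$ consist of the conditions $(m,X,Z')$ such that $\chi X$ is level-homogeneous on words of length less than $m$, and every profile over $m$ is level-homogeneous. It contains $(0,1_\omega,Z)$ and is closed under shrinking. By Lemma \ref{lem:fusion} it suffices to meet a given target $\cT$ from $p=(m,X,Z')\in\cP$.

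Take $N$ from Lemma \ref{lem:finite} in $\cS^m$, for a number of colours specified below. Using the statements $\mathrm B(i,d_i)$ in $\cS^N$, shrink $p$ by a word extending $1_N$ so that at most $d_0+\dots+d_n$ profiles $g_1,g_2,\dots$ over $N$ occur. For $E$ of length $N$ the new $XE$ extends the old one. Colour $t\in\cS^m$, with at most $n$ new variables, as follows. If $|t|<N$, use its profile over $m$. If $|t|=N$, use the list of all defined values $g_l(t*a)$, indexed by $l$ and by the words $a$ of length $m$. The number of colours has a bound independent of $N$, and this is the number used to choose $N$.

Take $E\in\cT$ from Lemma \ref{lem:finite} and put $m'=\nv E$. We check that $p*E\in\cP$. By Lemma \ref{lem:factor}, two words of length at least $m$ with the same levels can be written as $t*a$ and $t'*a'$, where $t,t'\in\cS^m$ have the same levels and so do $a,a'$. If the two words have $n$ variables and length less than $m'$, then
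\[
\chi X((Et)*a)=\chi X((Et')*a)=\chi X((Et')*a'),
\]
first by the choice of $E$ and then because $p\in\cP$. Words of length less than $m$ keep their colours.

Next let $s\in\cS^{m'}$ have at most $n$ new variables. Write $(1_\omega*E)s=s'*E$ with $s'\in\cS^N$, and let $g_l$ be the profile of $s'$. The profile of $s$ over $m'$, with respect to $X*E$, is $b\mapsto g_l(Eb)$. For $b=t*a$ and $b'=t'*a'$ with the same levels,
\[
g_l((Et)*a)=g_l((Et')*a)=g_l((Et')*a').
\]
The first equality holds by the choice of $E$. The second holds because the profile of $s'*(Et')$ over $m$ is level-homogeneous.
\end{proof}

Let $n\geq1$. The \emph{trunk} of a word $v$ with $n$ variables is $v[n-1]$. Call $\chi$ \emph{$\delta$-stable} if for every $u$ the sufficiently long words with trunk $u$ take at most $\delta$ colours. If $v$ has trunk $u$ then $Wv$ has trunk $Wu$, so $\delta$-stability passes to $\chi W$.

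\begin{lem}\label{lem:stable}
Let $\delta=1$ if $\chi\leq_TZ$, and $\delta=2$ otherwise. Then $\chi W$ is $\delta$-stable for some $W$ with $Z\oplus W$ safe.
\end{lem}

\begin{proof}
Let $\cP$ consist of the conditions $(m,X,Z')$ with $Z'\geq_TZ$ such that, whenever $|u|<m$, the words of length at least $m$ with trunk $u$ take at most $\delta$ colours under $\chi X$. It is closed under shrinking, and the limit in Lemma \ref{lem:fusion} is as required.

Given $p\in\cP$ and a target $\cT$, take $N$ from Lemma \ref{lem:blocks} for $r^\delta$ colours. By Proposition \ref{prop:zero} in $\cS^N$, shrink $p$ by a word extending $1_N$ so that the $N$-tails have at most $\delta$ profiles $h_l:S(n,N)\to r$. Take $E\in\cT$ from Lemma \ref{lem:blocks} for the product of the $h_l$, and put $m'=\nv E$.

Let $|v|\geq m'$ and let $v$ have trunk $u$, where $m\leq|u|<m'$. By (S2), the colour of $(X*E)v$ is $h_l(E(v\rs m'))$ for some $l$. This value depends only on $l$ and $u$. Trunks shorter than $m$ are covered by closure under shrinking. So $p*E\in\cP$.
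\end{proof}

\begin{lem}\label{lem:bounded}
Let $n\geq 1$. Assume $\mathrm B(n-1,d)$, and $\mathrm C(i,c)$ for all $i\leq n$. Then $\mathrm B(n,(c+2)d)$ holds.
\end{lem}

\begin{proof}
We may assume that $\chi$ is $2$-stable. Let $\cP$ consist of the conditions $(m,X,Z')$ such that, whenever $|u|<m$, all the words with trunk $u$ together take at most $c+2$ colours under $\chi X$. It is closed under shrinking.

Given $p\in\cP$ and a target $\cT$, apply Lemma \ref{lem:finite} in $\cS^m$ to the colouring by profiles over $m$. Let $E\in\cT$ be the result, let $m'=\nv E$, and let $s$ be a long $|E|$-tail. We claim that $p*(sE)\in\cP$. Let $v$ have trunk $u$, where $m\leq|u|<m'$. If $|v|<m'$, write $v=t*(u\rs m)$. The new colour of $v$ is the value at $u\rs m$ of the profile of $Et$, so for fixed $u$ there are at most $c$ possibilities. If $|v|\geq m'$, its new colour is the $\chi X$-colour of a word of length at least $|s|$ with trunk $Eu$. As there are finitely many $u$, for long enough $s$ this leaves at most two possibilities for each. This proves the claim.

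By Lemma \ref{lem:fusion} we may now assume that the words with any given trunk take at most $c+2$ colours. Colour each word $u$ with $n-1$ variables by the set of colours occurring with trunk $u$, and apply $\mathrm B(n-1,d)$.
\end{proof}

\begin{thm}\label{thm:level}
For every $n$ there is $d_n$ with the following property. In every word system, for every safe $Z$ and every finite colouring $\chi$, of any complexity, of the words with $n$ variables, there is an infinite word $W$ such that $Z\oplus W$ is safe and $\chi W$ is level-homogeneous with at most $d_n$ values.
\end{thm}

\begin{proof}
By Lemma \ref{lem:exact}, the theorem for $n$ follows once we have $\mathrm C(i,c_i)$ and $\mathrm B(i,d_i)$ for all $i\leq n$. We prove these by induction. The case $n=0$ is Proposition \ref{prop:zero}. For $n\geq1$ it suffices, by Lemma \ref{lem:bounded}, to prove $\mathrm C(n,d_{n-1})$.

So let $\chi\leq_TZ$. By Lemma \ref{lem:stable} we may assume that $\chi$ is $1$-stable. Let $\chi^*(u)$ be the eventual colour of the words with trunk $u$. By the theorem for $n-1$ we may also assume that $\chi^*$ is level-homogeneous, with values in a set $\Delta$ of size at most $d_{n-1}$. The colouring $\chi$ is still computable in the current safe oracle.

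Let $\ell_0=0$. Search for $\ell_{i+1}>\ell_i$ such that $\chi$ is level-homogeneous, with values in $\Delta$, on the words of length $\ell_{i+1}$ whose variables are all at most $\ell_i$. Every sufficiently large number will do. A word $V$ with variables $\ell_0,\ell_1,\dots$, computed from this sequence, makes $\chi V$ level-homogeneous with values in $\Delta$.
\end{proof}

\section{Binary structures encoded by frames}\label{sec:frames}

Let $\Sigma$ be a finite set with an involution and a distinguished element $0$. A \emph{simple binary structure} assigns to each ordered pair of distinct elements a relation $\rho(a,b)\in\Sigma$, reversal of the pair corresponding to the involution. This is a reformulation of the notion in \cite{DLS}.

\begin{defin}
Let $\cF$ be a finite set of finite simple structures, each with at least two elements and with no pair in relation $0$. If $\cF\neq\emptyset$, assume that the involution fixes $0$. The Fra\"\i ss\'e limit $\K$ of the finite structures embedding no member of $\cF$ is a \emph{finitely constrained simple structure}.
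\end{defin}

For $\cF=\emptyset$ these are the structures $\mathbb U(n,m)$ of \cite{DLS}. For graphs and $\cF=\{K_n\}$ they are the Henson graphs. Fix a computable presentation of $\K$ on $\omega$, a bound $b\geq1$ for the sizes of the members of $\cF$, and a number $k\geq1$. A copy of a member of $\cF$ is \emph{forbidden}, and a structure containing none is \emph{free}.

A \emph{string} is a finite sequence from $\Sigma$, and a \emph{tag} is a finite sequence from $\{0,\dots,k\}$. A \emph{frame} of length $N$ is a sequence $A=(A_\ell)_{\ell<N}$ of \emph{labels}, where $A_\ell$ is either a string of length less than $\ell$ or the blank $\bot$. It defines a structure on the positions $\ell<N$: for $i<\ell$, let $\rho(i,\ell)=A_\ell(i)$ if this is defined, and $0$ otherwise. A \emph{configuration} over $A$ extends this structure by finitely many \emph{outer} elements. Each outer element $w$ has its string $x_w\in\Sigma^N$, given by $x_w(i)=\rho(i,w)$.

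A word $u$ of length $N$ with variables $p_0<\dots<p_{m-1}$ consists of these positions and the following maps, where $p_m=N$. For each $i\leq m$, it sends frames $A$ and tags $z$ of length $i$ to frames $u(A)$ and tags $u(z)$ of length $p_i$. For each such $A$, it sends strings $x$ of length $i$ to strings $u_A(x)$ of length $p_i$. For shorter strings write $u_A(x)=u_{A\rs|x|}(x)$, and put $u_A(\bot)=\bot$. We require:
\begin{enumerate}
\item[(W1)] If $|A|=|x|=|z|<m$, then for every label $y$ and all letters $c,c'$,
\[
u(A\cat y)\sqsupseteq u(A)\cat u_A(y),\quad u_{A\cat y}(x\cat c)\sqsupseteq u_A(x)\cat c,\quad u(z\cat c')\sqsupseteq u(z)\cat c'.
\]
\item[(W2)] The image of a free configuration over a frame $A$ of length at most $m$ is free. Here the image has frame $u(A)$, strings $u_A(x_w)$, and the same relations among the outer elements.
\end{enumerate}
By (W1) all these maps are injective, and every configuration is the substructure of its image induced by the positions $p_i$ and the outer elements. The product of words is composition. To form $u\rs\ell$, let $i$ be the number of variables below $\ell$, keep the maps for lengths less than $i$, and truncate the values for length $i$ at $\ell$.

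\begin{lem}
These words form a word system.
\end{lem}

\begin{proof}
Composition and restriction preserve (W1) and (W2), and (S1) follows from (W1). Condition (W2) is decidable, since it suffices to consider $b$ outer elements. Appending a blank to frames, and $0$ to strings and tags, gives an immediate successor of $u$ without a new variable.

The maps of $u^+$ are determined by (W1). To check (W2), suppose that the image of a free configuration over $A\cat y$, with $|A|=m$, contains a forbidden set $F$. By (W2) for $u$, $F$ contains the last position $N$. If $y=\bot$, its other elements are outer, so $F$ occurs in the original. If $y$ is a string of length $i$, the other positions in $F$ lie below $p_i$. Then $F$ lies in the image under $u$ of a free configuration over $A\rs i$, in which position $m$ is treated as an outer element with string $y$. Both cases are impossible.

For (S2), let $u\sqsubseteq u'$ have $m$ variables. On objects of length $|u|$ define the tail $t$ by
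\[
t(u(A))=u'(A),\qquad t_{u(A)}(u_A(x))=u'_A(x),\qquad t(u(z))=u'(z),
\]
and by padding with blanks or zeros in all other cases. A forbidden set $F$ in the image under $t$ of a free configuration must contain a position $\geq|u|$. So the frame of that configuration is some $u(A)$, and every outer element of $F$ has a string of the form $u_A(x)$. These strings $x$ give a configuration over $A$ which embeds in the given one, and whose image under $u'$ contains $F$. This contradicts (W2) for $u'$.

For (S3), use $T(m,m+1)$ as an alphabet. A sequence $e_0,\dots,e_{L-1}$ defines an $m$-tail, which appends to $A$, $x$ and $z$ in turn the entries that the $e_i$ would append to them. For large $L$ the Hales--Jewett theorem gives a monochromatic combinatorial line. Define $w$ to have its new variable at the first wildcard position. On $A\cat y$, $x\cat c$ and $z\cat c'$ it writes $y$, $c$ and $c'$ at all wildcard positions, and the entries given by the $e_i$ elsewhere. The words $we$ are the members of the line. All appended labels are blank or have length less than $m$, so a forbidden set contains at most one appended position. Hence (W2) for these tails and for $w$ follows from (W2) for the single $e_i$.
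\end{proof}

Let $\V$ be the set of triples $(A,y,z)$ such that $A\cat y$ is a free frame, $y\neq\bot$, and $z$ is a tag of length $|A|$. List $\V$ computably by nondecreasing $|A|$. If $(B,y,z)$ precedes $(A,x,z')$, let their relation be $x(|B|)$ when $B\cat y\sqsubseteq A$ and $|B|<|x|$, and $0$ otherwise. In a forbidden subset of $\V$ the frames $A\cat y$ would form a chain, and the subset would embed in the longest of them. So $\V$ is free, and there is a computable embedding $\iota:\V\to\K$. A word $u$ acts injectively on the triples with $|A|<\nv u$, by
\[
u(A,y,z)=(u(A),u_A(y),u(z))\in\V.
\]

We next build a computable infinite frame $M$ in stages. Some of its positions are \emph{copies} of elements of $\K$, and the others are blank. Stage $i$ appends:
\begin{enumerate}
\item for each $Q\subseteq\{0,\dots,i\}$ with $i\in Q$ and $|Q|\leq b$, a \emph{gadget}: an interval listing copies of the elements of $Q$, each preceded by a blank;
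\item three blanks, followed by a copy of $i$ at a position $\ell_i$.
\end{enumerate}
The label of a copy at position $g$ has length $g-1$. In a gadget, it records the relations in $\K$ to the earlier copies in the same gadget, and is $0$ elsewhere. The label $y_i$ of $\ell_i$ has the entry $\rho(h,i)$ at each copy of $h$ made at a stage before $i$, and is $0$ elsewhere.

Two positions in a nonzero relation are copies of distinct elements in that same relation, so $M$ is free. Let $z_i$ be the tag of length $\ell_i$ with a $1$ at $\ell_i-3$ and zeros elsewhere, and put $a_i=(M\rs\ell_i,y_i,z_i)$. By (W1), the map $i\mapsto Wa_i$ embeds $\K$ in $\V$ for every infinite word $W$.

\begin{lem}\label{lem:envelope}
For every $s\geq 1$ there is $q$ with the following property. For all distinct $i_0,\dots,i_{s-1}$ there are $v_0,\dots,v_{s-1}\in\V$ with frames shorter than $q$, and words $u^0,\dots,u^k$ with $q$ variables and the same levels, such that:
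\begin{enumerate}
\item $u^0v_0=a_{i_0}$, and $u^0v_0,\dots,u^kv_0$ are distinct;
\item $u^cv_h=a_{i_h}$ for all $c\leq k$ and $0<h<s$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $I=\{i_0,\dots,i_{s-1}\}$ and $N=\ell_{\max I}+1$. Call two gadgets below $N$ \emph{equivalent} if they have the same length, the increasing bijection between them is an isomorphism, and every $y_i$ with $i\in I$ has the same entries on both. Entries beyond the end of $y_i$ count as $0$. Let $\Pi=\{p_0<\dots<p_{m-1}\}$ consist of the first gadget of each class and the positions $\ell_i-3,\ell_i-1,\ell_i$ for $i\in I$, and let $p_m=N$. The size of $\Pi$ has a bound $q$ depending only on $s$ and $\K$. Let $\mathcal Y$ be the set of nonblank labels at positions in $\Pi$. Their lengths lie in $\Pi$, and only the $y_i$ can be nonzero outside $\Pi$.

The first position at which two members of $\mathcal Y$ have different entries lies in $\Pi$. For suppose it is $g\notin\Pi$. One of the two strings is nonzero at $g$, so it is some $y_i$, and $g$ is a copy. The other is also some $y_{i'}$, or else is $0$ up to and including $g$. There is an earlier position at which each $y_i$, $i\in I$, has the same entry as at $g$. If $g$ is in a gadget, take the corresponding position in the first equivalent gadget. If $g=\ell_h$, take the copy in the gadget for $\{h\}$. The two strings already differ there, a contradiction.

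Let a bar denote deletion of the positions outside $\Pi$, in strings, in tags, and in $M$ and its labels. Define $u$, with set of variables $\Pi$, by
\[
u(\bar M\rs e)=M\rs p_e,\qquad u_{\bar M\rs e}(\bar y\rs e)=y\rs p_e\quad(y\in\mathcal Y,\ |y|\geq p_e).
\]
In all other cases, and for all tags, pad what (W1) prescribes with blanks or zeros. By the previous paragraph this is well defined, and it satisfies (W1).

To verify (W2), suppose that the image of a free configuration over $A$ contains a forbidden set $F$. Then $F$ contains a position outside $\Pi$. Let $g$ be the largest one, let $e$ be least with $g<p_e$, and let $F_0$ be the set of positions of $F$ that are at most $g$. We have $A\rs e=\bar M\rs e$, since otherwise $g$ would be in relation $0$ to the rest of $F$. So $F_0$ carries the structure induced by $M$. Each element of $F\setminus F_0$ is outer or in $\Pi$, and its string or label is some $u_A(x)$ which is nonzero at $g$. This string therefore agrees below $p_e$ with some $y_i$, where $i\in I$ and $y_i(g)\neq0$. As $|F|\geq2$, the position $g$ is a copy.

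If $g$ is in a gadget, then all of $F_0$ is in that gadget. If $g=\ell_h$, then $F_0$ consists of copies, made at stages up to $h$, of the elements of a set $Q$ with maximum $h$. Since $y_i(g)\neq0$ implies $i>h$, the relevant $y_i$ have the same entries on $F_0$ as on the copies in the gadget for $Q$. In both cases the first equivalent gadget lies in $\Pi$ below $g$, and contains a copy of $F_0$ with the same relations to $F\setminus F_0$. This gives a forbidden set in the original configuration, a contradiction.

For $i=i_h$ and $\ell_i=p_e$, put $v_h=(\bar M\rs e,\bar y_i,\bar z_i)$. Then $uv_h=a_{i_h}$. Obtain $u^c$ from $u$ by changing only its action on tags: whenever an image tag has a $1$ at $\ell_{i_0}-3$, write $c$ at the position $\ell_{i_0}-2$, which is not in $\Pi$. Among the $z_i$ only $z_{i_0}$ has such a $1$, so (1) and (2) hold. Finally, append variables until there are $q$ of them.
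\end{proof}

\section{Rainbow Ramsey does not imply $\RT^2_2$}

Call a set $R$ of $s$-tuples \emph{$k$-sparse} if for all $x_1,\dots,x_{s-1}$ there are at most $k$ elements $x_0$ with $(x_0,\dots,x_{s-1})\in R$. No assumption is made below on the complexity of $R$ or of the colourings.

\begin{prop}\label{prop:structures}
Let $\K$ be a finitely constrained simple structure and let $Z$ be safe. In each of the following cases there is an embedding $\varphi:\K\to\K$ with $Z\oplus\varphi$ safe.
\begin{enumerate}
\item Given a finite colouring of the injective $s$-tuples, at most $d$ colours occur in the range of $\varphi$, where $d$ depends only on $\K$ and $s$.
\item Given a $k$-sparse set $R$ of injective $s$-tuples, no member of $R$ lies in the range of $\varphi$.
\item Given a finite $\mathrm C$ and a $k$-delta colouring $\gamma$ of $\binom{\K}{\mathrm C}$, the range of $\varphi$ is a rainbow copy.
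\end{enumerate}
\end{prop}

\begin{proof}
Use the word system of Section \ref{sec:frames}, with $k=1$ in case (1), and take $q$ from Lemma \ref{lem:envelope}. Let $J$ be the finite set of injective $s$-tuples $\bar v$ from $\V$ with frames shorter than $q$. Colour a word $u$ with $q$ variables by a function on $J$. In case (1) its value at $\bar v$ is the colour of $\iota(u\bar v)$, and in case (2) it is the truth value of $\iota(u\bar v)\in R$. Take $W$ from Theorem \ref{thm:level} and put $\varphi(i)=\iota(Wa_i)$.

By Lemma \ref{lem:envelope}, every injective $s$-tuple in the range of $\varphi$ is of the form $\iota(Wu^0\bar v)$. This gives (1), with $d=d_q|J|$. In case (2), if such a tuple were in $R$, then by level-homogeneity so would be $\iota(Wu^c\bar v)$ for all $c\leq k$. These $k+1$ tuples differ exactly in their first entries, contrary to sparseness.

For (3), let $R_s$ consist of the injective tuples $(x_0,\dots,x_{s-1})$ which enumerate $X\cup Y$, for copies $X,Y$ of $\mathrm C$ with $\gamma(X)=\gamma(Y)$ and $x_0\in X\setminus Y$. Given $x_1,\dots,x_{s-1}$, there are at most $4^s$ choices of $X\setminus\{x_0\}$ and $Y$. Each allows at most $k$ values of $x_0$, as $\gamma$ is $k$-delta. So $R_s$ is $4^sk$-sparse. Apply (2) successively for all $s\leq2|\mathrm C|$, pulling back along the embeddings already found, and compose.
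\end{proof}

We can now prove the main theorem.

\begin{thm}\label{thm:main}
There is an $\omega$-model of $\WKL$ in which $\RT^2_2$ fails, even for stable colourings, and in which every finitely constrained simple structure is delta rainbow Ramsey and has finite big Ramsey degrees.
\end{thm}

\begin{proof}
Choose $P$ to be $\Delta^0_2$, for instance $1$-generic. The empty oracle is safe. By Proposition \ref{prop:structures} and the basis theorem, build safe oracles $Z_0\leq_TZ_1\leq_T\cdots$ such that every instance of Proposition \ref{prop:structures} and every infinite binary tree computable in some $Z_i$ has a solution computable in a later one. The range of an embedding $\varphi$ contains a $\varphi$-computable copy of $\K$: every admissible one-point extension is realized infinitely often, so the elements can be chosen in increasing order. Hence the sets computable in some $Z_i$ form a model of $\WKL$ with the positive properties.

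Write $P(x)=\lim_sc(x,s)$ with $c$ computable and two-valued. If $H$ is an infinite homogeneous set for $c$, of colour $1-j$, then $P=1-j$ on $H$. So the least element of $H$ above $x$ bounds $f_j(x)$. Thus $H$ is not safe and is not in the model.
\end{proof}

\begin{cor}
Theorem 5.2 of \cite{DLS} does not imply the canonical partition theorem \cite[Corollary 4.3]{DLS}, even over $\WKL$.
\end{cor}

\begin{proof}
The latter implies $\RT^2_2$. In the notation of \cite{DLS}, colour each pair from $\mathfrak D_2$ by the colour of its pair of lengths. All pairs from the set $\{\Delta_2(0^{2i}1):i\in\omega\}$ are strongly similar. So the lengths of their images, under the strong similarity given by that corollary, form an infinite homogeneous set.
\end{proof}

\section{Two and three vertices in the Rado graph}

Let $\mathrm R$ be a computable presentation of the Rado graph on $\omega$. Both proofs in this section encode information by matchings, as in \cite{CM} and in J.~Miller's analysis of $\RRT^2_2$, for which see \cite{P2}.

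\begin{thm}\label{thm:edges}
The following are equivalent over $\RCA$.
\begin{enumerate}
\item $\RRT^2_2$.
\item Every $2$-bounded colouring of the edges of $\mathrm R$ has a rainbow copy.
\item For every $k$, every $k$-bounded colouring of all pairs of vertices of $\mathrm R$ has a rainbow copy.
\end{enumerate}
Hence, by \cite{CM}, they are strictly weaker than $\RT^2_2$.
\end{thm}

\begin{proof}
Giving each non-edge a colour of its own shows that (3) implies (2). Every copy of $\mathrm R$ contains an infinite clique, so (2) implies (1). Assume (1). Join binary strings $x,z$ with $|x|<|z|$ when $z(|x|)=1$. This graph embeds in $\mathrm R$ by a map increasing in the codes of strings. So it suffices to find a rainbow copy of $\mathrm R$ in it, for a $k$-bounded colouring $\gamma$ of its pairs.

Let $F=(x_0,\dots,x_{j-1})$ be a sequence of strings of increasing lengths, and put $\varepsilon=8^{-j}$. For $s$ above these lengths and $\tau\in2^j$, let $G(F,\tau,s)$ be the set of $z\in2^s$ such that $z(|x_i|)=\tau(i)$ for all $i<j$ and the colours $\gamma(x_i,z)$ are distinct. Call $s$ \emph{good} for $F$ if each $G(F,\tau,s)$ has at least $\varepsilon2^s$ elements. Every $s$ is good for the empty sequence.

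Let $s$ be good for $F$, and consider strings $x$ of distinct lengths, longer than the members of $F$ and shorter than $s$. We claim that $s$ is good for $F\cat x$ with at most
\[
b(F)=4kj8^j+2^{j+4}64^j
\]
exceptions. Each $z\in2^s$ has $\gamma(x,z)\in\{\gamma(x_i,z):i<j\}$ for at most $kj$ strings $x$. So at most $4kj8^j$ strings $x$ clash in this way with more than $\varepsilon2^s/4$ strings $z$. The functions $z\mapsto(-1)^{z(\ell)}$ are orthonormal for the uniform measure. By Bessel's inequality, for each $\tau$ there are at most $16\cdot64^j$ positions $\ell$ which split $G(F,\tau,s)$ into parts whose sizes differ by more than $\varepsilon2^s/4$. For all remaining $x$, each part retains at least $(3\varepsilon/8-\varepsilon/4)2^s=8^{-j-1}2^s$ elements. This proves the claim.

A \emph{candidate} for $F$ is a longer string $x$, lexicographically least of its length, such that $F\cat x$ is rainbow and $x(|x_i|)=1$ exactly when $i$ and $j$ are adjacent in $\mathrm R$. Let $x(F,i)$ be the $i$th candidate in order of length, if it exists. If $F$ is rainbow, there is a candidate of every sufficiently large good length, because at most $kj^2$ strings $z$ repeat a colour occurring in $F$. If $s$ is good for $F$, let $B(F,s)$ be the set of $i$ such that $|x(F,i)|<s$ and $s$ is not good for $F\cat x(F,i)$. Otherwise let $B(F,s)=\emptyset$. Thus $|B(F,s)|\leq b(F)$.

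Enumerate the sequences as $F_0,F_1,\dots$, put $n_e=2\sum_{e'\leq e}b(F_{e'})$, and list the sets of size $n_e$ without repetition as $D_{e,0},D_{e,1},\dots$. For each $s$, go through the pairs $(e,i)$ with $e<s$, $i\in B(F_e,s)$ and $\max D_{e,i}<s$, in order of increasing $e$. In each $D_{e,i}$ choose two elements $a,a'$ not yet chosen for this $s$, and give $\{a,s\}$ and $\{a',s\}$ a common colour. Make no other identifications of colours. By (1) there is an infinite rainbow set $H$. Let $g(F_e)$ be the $i$ for which $D_{e,i}$ consists of the first $n_e$ elements of $H$. Then
\begin{equation}\label{eq:escape}
g(F_e)\notin B(F_e,s)\quad\text{for all }s\in H\text{ above }e\text{ and }\max D_{e,g(F_e)}.
\end{equation}

Let $F^0$ be empty and $F^{j+1}=F^j\cat x(F^j,g(F^j))$. Suppose $F^j$ is defined. Take $s\in H$ above the lengths in $F^j$ and above the bounds in \eqref{eq:escape} for $F^0,\dots,F^j$. Induction on $i\leq j$, for a decidable statement, shows that $s$ is good for $F^i$. So $F^j$ has infinitely many candidates, and $F^{j+1}$ is defined. By $\Sigma^0_1$ induction all $F^j$ are defined. Their union exists, since the lengths increase, and is a rainbow copy of $\mathrm R$.
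\end{proof}

With more vertices, a colouring can also use the places at which neighbourhoods first differ.

\begin{thm}\label{thm:lower}
Let $\mathrm C$ be a graph on $n\geq2$ vertices, one of which is adjacent to all or to none of the others. There is a computable $2$-bounded colouring of $\binom{\mathrm R}{\mathrm C}$ with no $\Sigma^0_{2n-2}$ rainbow copy.
\end{thm}

\begin{proof}
Put $t=2n-3$. Let $\psi(e)$ be the set of the first $2e+2$ elements enumerated into the $e$th $\Sigma^0_{t+1}$ set, if there are so many. This function is partial $\emptyset^{(t)}$-computable. By the limit lemma there is a total computable $g(e,a_1,\dots,a_t)$, whose values are sets of size $2e+2$, such that whenever $\psi(e)$ is defined,
\begin{equation}\label{eq:limit}
\forall^\infty a_1\cdots\forall^\infty a_t\quad g(e,a_1,\dots,a_t)=\psi(e).
\end{equation}
For each $\bar a$ compute a matching $M_{\bar a}$ which contains a pair from $g(e,\bar a)$ for every $e\leq a_1$.

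Let $\delta(y,y')$ be the least vertex adjacent to exactly one of $y,y'$. For $\bar y=(y_1<\dots<y_{n-1})$ put
\[
\bar a(\bar y)=(\delta(y_1,y_2),\dots,\delta(y_{n-2},y_{n-1}),y_1,\dots,y_{n-1}).
\]
Give two distinct copies of $\mathrm C$ the same colour exactly when they are $\{x\}\cup\bar y$ and $\{x'\}\cup\bar y$, with $x,x'<y_1$ and $\{x,x'\}\in M_{\bar a(\bar y)}$. This is a computable $2$-bounded colouring.

Let $G$ be a copy of $\mathrm R$ which is the $e$th $\Sigma^0_{t+1}$ set. Call $Y\subseteq G$ \emph{big} if there is an adjacency pattern over a finite subset of $G$, its \emph{base}, every extension of which to a larger finite subset of $G$ is realized in $Y$. Big sets are infinite, and every finite partition of a big set has a big piece. If $v\in G$ is outside the base, then the neighbours and the non-neighbours of $v$ in $Y$ both form big sets.

Given a big $Y$ and a number $L$, there are big $Y',Y''\subseteq Y$ and $a\geq L$ with $\delta=a$ on $Y'\times Y''$. To see this, first shrink $Y$ so that its members have the same neighbours below $L$. Split it by adjacency to some $v\in G$ with $v\geq L$ outside the base. Then shrink each part so that its members have the same neighbours up to $v$.

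Start with the big set of vertices of $G$ adjacent to all, or to none, of $\psi(e)$, according to the special vertex of $\mathrm C$. Split it $n-2$ times, each time splitting the last part. This gives big sets $Y_1,\dots,Y_{n-1}$ with $\delta=a_i$ on $Y_i\times Y_{i+1}$. Now choose $y_i\in Y_i$ in increasing order, above $\psi(e)$ and outside all current bases. After each choice shrink the later sets, so that the $y_i$ induce the rest of $\mathrm C$. Each entry of $\bar a(\bar y)$ can be taken as large as we please once the earlier entries are fixed. So by \eqref{eq:limit} we can arrange that the first entry is at least $e$ and that $g(e,\bar a(\bar y))=\psi(e)$. Then $M_{\bar a(\bar y)}$ contains a pair $\{x,x'\}\subseteq\psi(e)$, and $\{x\}\cup\bar y$ and $\{x'\}\cup\bar y$ are copies of $\mathrm C$ in $G$ with the same colour.
\end{proof}

\begin{cor}\label{cor:three}
Let $\mathrm C$ be any graph on three vertices. Over $\RCA$, the statement $\forall k\,\RRT^3_k$ does not imply that every $2$-bounded colouring of $\binom{\mathrm R}{\mathrm C}$ has a rainbow copy.
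\end{cor}

\begin{proof}
By Wang \cite{W2}, every $X$-computable $2$-bounded colouring of triples has an infinite rainbow set $H$ with $(X\oplus H)'''\leq_TX'''$. So $\RRT^3_2$ has an $\omega$-model consisting of $\Delta^0_4$ sets. It satisfies every $\RRT^3_k$, by induction on $k$: split each colour class into two smaller ones, take a rainbow set for the refinement, and apply $\RRT^3_2$. Every graph on three vertices has a vertex adjacent to both or to neither of the others. So Theorem \ref{thm:lower} gives a computable colouring with no rainbow copy in the model.
\end{proof}

\section{Conclusion}

Theorems \ref{thm:main} and \ref{thm:edges} answer Questions 6.2 of \cite{DLS}, and with Corollary \ref{cor:three} they give negative answers to Problems 2, 3 and 11 of \cite{D1}. Proposition \ref{prop:structures} also covers the homogeneous triangle-free graph, whose rainbow property was left open in \cite{DLS}. Some finer comparisons are not decided by these arguments.

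\begin{questions}
\begin{enumerate}
\item Do the statements $\RRT^n_2$, for all $n$ together, imply that the Rado graph is rainbow Ramsey?
\item Is the bound $2n-2$ in Theorem \ref{thm:lower} optimal for every $n$?
\item How does the strength of the rainbow theorem for edges of the $K_n$-free Henson graph depend on $n$?
\end{enumerate}
\end{questions}

\end{document}
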